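\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\ssp}{ssp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Separating Path Systems of Size at most $7.5n$\\ that Use Every Edge Exactly Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
A family of paths in a graph is strongly separating if, given any edge $e$ and any other edge $f$, one of the paths uses $e$ and misses $f$. Cranston, Noyman, and Yu recently showed that $7.75n$ paths suffice in every $n$-vertex graph. In their construction a single edge may lie on linearly many paths. We show that $7.5n$ paths suffice even if we require that every edge lie on exactly two paths and that no two paths share more than one edge. The proof is self-contained and gives a deterministic polynomial-time algorithm. As a consequence, the number of paths of length at most $\ell$ needed to strongly separate a graph with $m$ edges is $2m/\ell+O(n)$, uniformly for $\ell\ge2$.
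\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{strongly separating path system} of a graph $G$ is a family of paths such that, for each ordered pair $(e,f)$ of distinct edges, some member contains $e$ and does not contain $f$. The least size of such a family is $\ssp(G)$. The problem of separating edges by paths goes back to Katona (see~\cite{FKKLN}).

Linear upper bounds were conjectured by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter, and Narayanan~\cite{FKKLN} for a weaker notion of separation, and by Balogh, Csaba, Martin, and Pluh\'ar~\cite{BCMP} for $\ssp$. After Letzter~\cite{Letzter} obtained $O(n\log^\star n)$, Bonamy, Botler, Dross, Naia, and Skokan~\cite{BBDNS} showed that $\ssp(G)\le 19n$ for every $n$-vertex graph $G$, and they asked whether $2n$ paths are enough. The coefficient was lowered to $10$ by Liu, Xu, and Yang~\cite{LXY} and then to $7.75$ by Cranston, Noyman, and Yu~\cite{CNY}. It cannot be smaller than $5/4$, because of disjoint copies of $K_4$~\cite{LXY}. All three linear bounds route many paths along one long path, whose edges may therefore be used a linear number of times.

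For some classes of graphs, one can use each edge far less often. Call a family of paths a \emph{separating double cover} of $G$ if every edge lies on exactly two members and any two members share at most one edge. (Families are multisets, so a one-edge path may occur twice.) Each edge is then the only common edge of its two paths, so the family is strongly separating. Two is the least multiplicity one can ask for: if an edge lies on just one member of a strongly separating system, then that member has no other edge.

Fernandes, Hoppen, Kontogeorgiou, Mota, and Peng constructed separating double covers with at most $n$ paths for $2$-degenerate graphs (see~\cite[Section~2]{CNY}). For complete graphs the notion is closely related to orthogonal double covers~\cite{FMS}. For arbitrary graphs, Li~\cite{Li} showed that $n$ paths can cover every edge exactly twice, but two of his paths may share many edges. Bonamy et al.~\cite{BBDNS} suggested controlling intersections by means of rainbow path covers, and linear covers of that kind were found in~\cite{LXY2} for graphs of linear minimum degree. Our main result holds for all graphs.

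\begin{theorem}\label{main}
Every $n$-vertex graph has a separating double cover with at most $7.5n$ paths, and one can be found deterministically in polynomial time.
\end{theorem}

Theorem~\ref{main} implies the main theorem of~\cite{CNY}. The gain in the coefficient is small, and we do not settle the question about $2n$ paths. The main gain is that every edge is now used only twice.

The proof uses neither P\'osa rotations nor longest paths. We order the vertices and build three families.

\begin{itemize}
\item We split $V(G)$ into two sides $X$ and $Y$ so that every edge of a maximal matching runs between them.
\item Inside each side we build \emph{blue} paths recursively (Section~\ref{sec:link}). Each level of the recursion creates new path ends, and we compensate by joining paths in pairs through edges called \emph{links}. In total at most $4n$ blue paths remain.
\item We decompose the edges between $X$ and $Y$ into \emph{green} paths.
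\item We decompose all edges other than the links and the matching into at most $4n$ \emph{red} paths. Any two disjoint edges of a red path are nested in the vertex order, whereas blue and green paths contain no nested pair of these edges (Section~\ref{sec:order}).
\item We join some red paths to green paths and to each other (Section~\ref{sec:proof}). This pays for all the green paths and, together with a saving at the unmatched vertices, removes a further $n/2$ paths.
\end{itemize}
The resulting number of paths is at most
\[
4n+4n-n/2=7.5n.
\]

Several ingredients have precedents. The red paths are zigzags, as in an argument of Perles for convex geometric graphs (see~\cite{FJKMV}). Nested matchings are central to~\cite{BBDNS}, and the contrast between nested and non-nested classes appears in~\cite{LXY} as sum classes and distance classes. Bounding the number of path ends at each vertex is also the invariant used for $2$-degenerate graphs.

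\section{Preliminaries}\label{sec:prelim}

We first record a consequence of Theorem~\ref{main}, and then set up the method by which we turn orientations into paths. Let $\ssp_\ell(G)$ be the least size of a strongly separating system of $G$ whose paths each have at most $\ell$ edges.

\begin{cor}\label{short}
If $G$ has $n$ vertices and $m\ge2$ edges, and $\ell\ge2$, then
\[
2m/\ell\le\ssp_\ell(G)\le 2m/\ell+7.5n.
\]
\end{cor}

\begin{proof}
Cut each path from Theorem~\ref{main}, say of length $t$, into $\lceil t/\ell\rceil$ pieces of length at most $\ell$. The pieces again form a separating double cover. The lengths sum to $2m$, which gives the upper bound.

For the lower bound, give weight $2$ to each one-edge path of a strongly separating system, and give every other path weight equal to its length. Each edge either is itself a member or lies on at least two members. So the total weight is at least $2m$, while each weight is at most $\ell$.
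\end{proof}

The next lemma is a standard fact about Euler orientations.

\begin{lemma}\label{orient}
Suppose that at each vertex of a loopless multigraph some disjoint pairs of incident edges are specified. Then there is an orientation in which, for every pair specified at a vertex $v$, one edge enters $v$ and the other leaves $v$. The reverse orientation has the same property.
\end{lemma}

\begin{proof}
Split each vertex into one copy for each of its pairs and one copy for each of its unpaired edges. The result has maximum degree at most $2$. Orient each of its paths and cycles consistently.
\end{proof}

\begin{defn}
A \emph{line} at a vertex $v$ is a sequence $L=(e_1,\dots,e_r)$, possibly empty, of distinct edges incident with $v$. It is \emph{odd} if $r$ is odd. Given an orientation, $L$ is \emph{balanced} if exactly one of $e_{2i-1},e_{2i}$ enters $v$ for every $i\le r/2$. Let $\delta(L)$ be the number of edges of $L$ entering $v$ minus the number leaving $v$. A \emph{transition} of $L$ is a pair $(e_i,e_j)$ with $i<j$ such that $e_i$ enters $v$ and $e_j$ leaves $v$.
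\end{defn}

If $L$ is balanced, then $\delta(L)=0$ when $L$ is not odd. When $L$ is odd, $\delta(L)$ is $1$ or $-1$ according as its last edge enters or leaves $v$.

\begin{lemma}\label{line}
Let $L$ be a balanced line at $v$.
\begin{itemize}
\item[(i)] Some set of disjoint transitions of $L$ misses at most one edge leaving $v$, and misses at most $2+\delta(L)$ edges of $L$ in all.
\item[(ii)] If some disjoint pairs of edges of $L$ are declared forbidden, then some set of disjoint transitions, none of them forbidden, misses at most two edges leaving $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=1$ in (i) and $k=2$ in (ii). Read $L$ in order, keeping a pool that initially holds $k$ blanks. When we read an entering edge, we put it in the pool. When we read a leaving edge $f$, we remove from the pool an item that does not form a forbidden pair with $f$. If that item is an edge $e$, we take the transition $(e,f)$.

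Since $L$ is balanced, the pool holds at least $k$ items just before any leaving edge is read. At most $k-1$ of them are forbidden with that edge, so the procedure never fails. A leaving edge is missed only when it removes a blank, which happens at most $k$ times. If $s$ leaving edges are missed, then $s+\delta(L)$ entering edges are missed. This gives the last claim of (i).
\end{proof}

Suppose that the edges at each vertex of an oriented graph are partitioned into lines, and that disjoint transitions are chosen in every line. Following the transitions decomposes the graph into directed trails, some of which might close up cyclically. The trails starting at $v$ correspond to the missed edges leaving $v$. The trails ending at $v$ correspond to the missed edges entering $v$.

\section{Paths in Ordered Graphs}\label{sec:order}

An \emph{ordered graph} is a graph with a linear order on its vertices. For vertex sets, $A<B$ means that each vertex of $A$ precedes each vertex of $B$. Two edges are \emph{nested} if they can be written as $xy$ and $x'y'$ with $x<x'<y'<y$. A directed path is \emph{ascending} if it starts at its smallest vertex, and \emph{descending} if it starts at its largest vertex. These terms say nothing about the order of the other vertices.

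In this section we describe two choices of lines for which all the trails are paths. The first gives the red paths.

\begin{lemma}[Nested paths]\label{nested}
Let $F$ be an ordered graph, and at each vertex let some disjoint pairs of incident edges be forbidden. Then $F$ decomposes into directed paths such that
\begin{itemize}
\item[(i)] any two edges of a path either share a vertex or are nested;
\item[(ii)] no path contains both edges of a forbidden pair; and
\item[(iii)] every path is ascending or descending, and each vertex is the start of at most two paths of each kind.
\end{itemize}
\end{lemma}

\begin{proof}
Give each vertex $v$ two lines. One lists the edges to smaller neighbors, in increasing order of the neighbor. The other lists the edges to larger neighbors, in decreasing order of the neighbor. By Lemma~\ref{orient}, we can orient $F$ so that all lines are balanced. Choose transitions by Lemma~\ref{line}(ii).

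If $v_{i-1}v_i$ and $v_iv_{i+1}$ form a transition, then $v_{i+1}$ lies strictly between $v_{i-1}$ and $v_i$. So no trail closes up, and a trail $v_0v_1v_2\dots$ with $v_0<v_1$ satisfies
\[
v_0<v_2<v_4<\dots<v_5<v_3<v_1.
\]
It is thus an ascending path satisfying (i). Symmetrically, a trail with $v_0>v_1$ is a descending path satisfying (i). Each line supplies at most two starts, which gives (iii). If a path contains two edges at $v$, then they form a chosen transition, which gives (ii).
\end{proof}

The second choice gives the blue and green paths.

\begin{defn}\label{standard}
Let $F$ be an ordered graph whose vertex set is partitioned into independent sets $W<A<B<U$, some possibly empty. Its \emph{standard lines} are the following, each listed in increasing order of the other endpoint.
\begin{itemize}
\item A vertex of $A\cup B$ has one line, containing all its edges.
\item A vertex of $W$ has two lines: its edges to $A$, and its edges to $B\cup U$.
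\item A vertex of $U$ has two lines: its edges to $B$, and its edges to $W\cup A$.
\end{itemize}
\end{defn}

\begin{lemma}[Forward paths]\label{forward}
Orient such a graph $F$, and choose disjoint transitions in its standard lines. Then every resulting trail $v_0v_1v_2\dots$ is a path, satisfies $v_{i-1}<v_{i+1}$ at each internal vertex $v_i$, and contains no two nested edges.
\end{lemma}

\begin{proof}
The order of the lines gives $v_{i-1}<v_{i+1}$. In particular, no trail closes up cyclically. Passing from an edge to the next one replaces one endpoint by a larger vertex, so neither the smaller nor the larger endpoint ever decreases. Hence no two edges of a trail are nested.

Suppose that $v_i=v_j=v$ with $i<j$. Vertices whose indices have the same parity increase, so $j-i$ is odd. Thus $j\ge i+3$ and
\[
v_{i+1}<v_{i+3}<\dots<v_j=v=v_i<v_{i+2}<\dots<v_{j-1}.
\]
So $v$ has a smaller neighbor and a larger neighbor, which forces $v\in A\cup B$. Reversing both the vertex order and the trail exchanges the roles of $A$ and $B$, and those of $W$ and $U$. We may therefore assume that $v\in A$.

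We show by induction that $v_i,v_{i+2},\dots,v_{j-1}$ all lie in $A$. Let $v_k\in A$ be one of them, with $k\le j-3$. Then $v_{k+1}<v$, and $v_{k+1}\notin A$ because $A$ is independent. Hence $v_{k+1}\in W$. The line at $v_{k+1}$ containing $v_kv_{k+1}$ consists of edges to $A$, so $v_{k+2}\in A$. This completes the induction. But now the edge $v_{j-1}v_j$ lies inside $A$, a contradiction.
\end{proof}

\section{Linking Paths}\label{sec:link}

To apply Lemma~\ref{forward} to an arbitrary graph, we split its vertices into four sets, treat the edges between the sets, and recurse inside $A$ and $B$. Each level adds about two path ends at every vertex. In this section we show how to remove two ends at each level as well. The first lemma chooses the split.

\begin{lemma}[Splitting]\label{split}
Let $W$ be an independent set in a graph $F$. There are a partition of $V(F)\setminus W$ into sets $A,B,U$ and a set of edges, called \emph{links}, such that
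\begin{itemize}
\item[(i)] every link joins two different sets among $A,B,U$;
\item[(ii)] every vertex of $A\cup B$ is on exactly two links, and every vertex of $U$ is on at most one; and
\item[(iii)] $F[U]$ has maximum degree at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be an edge-maximal spanning subgraph of $F-W$ that is bipartite and has maximum degree at most $2$. Let $U$ consist of the vertices of degree at most $1$ in $H$. Let $A$ and $B$ consist of the remaining vertices in the two sides of a bipartition of $H$. The links are the edges of $H$ not contained in $U$. Then (i) and (ii) hold.

By maximality, $F$ has no edge joining vertices of $U$ in different components of $H$. Each component of $H$ contains at most two vertices of $U$, so (iii) holds.
\end{proof}

\begin{lemma}[Linking]\label{link}
In the setting of Lemma~\ref{split}, let $\mathcal P$ be a family of paths, each with at least one edge and each contained in $F[A]$ or $F[B]$. Let $p(v)$ be the number of them that have $v$ as an endpoint. We can extend every link to a path, by attaching at most one member of $\mathcal P$ at each of its endpoints and using no member twice, so that the following holds. The extended links and the unused members of $\mathcal P$ together have at most one end at each vertex of $U$. At $v\in A\cup B$ their number of ends is
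\[
\begin{cases}
p(v)-2 &\text{if } p(v)\ge4,\\
3&\text{if } p(v)\in\{1,3\},\\
2&\text{if } p(v)\in\{0,2\}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Form a multigraph with one edge joining the endpoints of each member of $\mathcal P$. By Lemma~\ref{orient}, we can direct the members so that at least $\lfloor p(v)/2\rfloor$ of them start at each $v$. Let $k(v)=\min\{2,\lfloor p(v)/2\rfloor\}$, and attach $k(v)$ of the members starting at $v$ to distinct links at $v$.

The endpoints of a link lie in different sets among $A,B,U$, so each extended link is a path. At $v\in A\cup B$ we lose $k(v)$ old ends and gain $2-k(v)$ ends of links. This leaves $p(v)+2-2k(v)$ ends, as claimed. A vertex of $U$ is an end only of its link, if it has one.
\end{proof}

We now run the recursion. We keep two types of paths, and we link the two types at alternate levels. This prevents two paths that meet inside $A$ from being joined to two paths that meet inside $B$.

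\begin{lemma}\label{blue}
Let $F$ be a graph on $r\ge1$ vertices, and let $W$ be an independent set in $F$. There are an order on $V(F)$, a set $K\subseteq E(F)$, and a family $\mathcal B$ of at most $4r-\frac32|W|$ paths in $F$ such that
\begin{itemize}
\item[(i)] every edge of $K$ lies on exactly two members of $\mathcal B$, and every other edge lies on exactly one;
\item[(ii)] any two members share at most one edge; and
\item[(iii)] no member contains two nested edges that are both outside $K$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{The Pieces.} We define vertex sets called \emph{pieces}. The only piece of depth $0$ is $V(F)$. To a piece $Z$ we apply Lemma~\ref{split} in $F[Z]$, with independent set $W_Z=W$ at depth $0$ and $W_Z=\emptyset$ otherwise. This gives sets $A_Z,B_Z,U_Z$ and the links of $Z$. The nonempty sets among $A_Z$ and $B_Z$ are pieces of the next depth. They are proper subsets of $Z$ by Lemma~\ref{split}(i) and (ii), so the process stops. Order $V(F)$ so that $W_Z<A_Z<B_Z<U_Z$ for every piece $Z$, and let $K$ be the set of all links.

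The \emph{cross graph} of $Z$ has vertex set $Z$ and consists of the edges joining different sets among $W_Z,A_Z,B_Z,U_Z$. It contains the links of $Z$, and we give it its standard lines. The cross graphs and the graphs $F[U_Z]$, taken over all pieces, partition $E(F)$. The \emph{type} of a piece is its depth modulo~$2$.

\medskip
\noindent\underline{The Paths.} Fix an orientation of the cross graphs that makes all standard lines balanced; we choose it more carefully below. Starting from the deepest pieces, we define two families $\mathcal B_0(Z)$ and $\mathcal B_1(Z)$ of paths in $F[Z]$. We take both to be empty when $Z=\emptyset$. Let $Z$ be a piece of type $t$.
\begin{itemize}
\item The family $\mathcal B_t(Z)$ consists of $\mathcal B_t(A_Z)$, $\mathcal B_t(B_Z)$, and a decomposition of the cross graph of $Z$. This decomposition is obtained by applying Lemma~\ref{line}(i) to each standard line, and it consists of paths by Lemma~\ref{forward}.
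\item The family $\mathcal B_{1-t}(Z)$ is obtained by applying Lemma~\ref{link} to $\mathcal B_{1-t}(A_Z)\cup\mathcal B_{1-t}(B_Z)$, and then adding each edge of $F[U_Z]$ as a one-edge path.
\end{itemize}
Let $\mathcal B=\mathcal B_0(V(F))\cup\mathcal B_1(V(F))$. A link lies on one path of each type, and any other edge lies on exactly one path. This gives (i), and it shows that paths of the same type are edge-disjoint.

We prove (ii) for paths of different types by induction over the pieces. Let $Z$ have type $t$, let $P\in\mathcal B_t(Z)$, and let $Q\in\mathcal B_{1-t}(Z)$. If $P$ lies in the cross graph of $Z$, then we are done, because $Q$ contains at most one edge of that graph. Otherwise, say $P\in\mathcal B_t(A_Z)$. The edges of $Q$ inside $A_Z$, if there are any, form a single member of $\mathcal B_{1-t}(A_Z)$, and induction applies.

Property (iii) holds for the paths in cross graphs by Lemma~\ref{forward}. Linking preserves it, since $A_Z<B_Z$ and so an edge inside $A_Z$ is never nested with an edge inside $B_Z$.

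\medskip
\noindent\underline{Choosing the Orientation.} Fix a vertex $v$ and a type $t$. The pieces containing $v$ form a chain whose types alternate. In the smallest of them $v$ lies in $W_Z\cup U_Z$, and in all the others it lies in $A_Z\cup B_Z$. We follow the number $p$ of ends of type-$t$ paths at $v$ as we go up this chain. It behaves as follows.
\begin{itemize}
\item If the smallest piece has type $t$, then $p$ starts at $0$, before the lines of that piece are added. Otherwise $p$ starts at the number of edges at $v$ that are links of that piece or lie inside its set $U_Z$. This number is at most $2$.
\item In a piece of type $t$, each standard line $L$ at $v$ increases $p$ by at most $2+\delta(L)$. It changes the parity of $p$ exactly when $L$ is odd. When $v$ has two lines in a piece, we add them in a fixed order.
\item In a piece of type $1-t$ other than the smallest piece, $p$ changes as in Lemma~\ref{link}. This preserves its parity.
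\end{itemize}
In particular, the parity of $p$ at each step does not depend on the orientation or on any later choice. Call an odd line \emph{opening} if $p$ is odd just before the line is added.

In every standard line $(e_1,e_2,\dots)$, pair $e_{2i-1}$ with $e_{2i}$. In addition, pair the last edge of each opening line with the last edge of the next odd line for the same $v$ and $t$, if there is one. That next line is not opening, so all the pairs at $v$ are disjoint. Take an orientation given by Lemma~\ref{orient} for these pairs, over all $v$ and $t$. All standard lines are then balanced. Moreover, an opening line and the next odd line have opposite values of $\delta$.

\medskip
\noindent\underline{Counting the Ends.} Keep $v$ and $t$ fixed. At each step, let $D=\delta(L)$ if the most recent odd line $L$ exists and is opening, and let $D=0$ otherwise. Thus $|D|\le1$, and $D=0$ whenever $p$ is odd.

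First, let $b$ be an odd integer and suppose that $p\le b+D$ before a line $L$ is added. We claim that the new values $p'$ and $D'$ satisfy
\begin{equation}\label{addline}
p'\le b+2+D'.
\end{equation}
There are four cases.
\begin{itemize}
\item If $L$ is not odd, then $p'\le p+2$ and $D'=D$.
\item If $L$ is opening, then $D=0$ and $D'=\delta(L)$, so $p'\le b+2+\delta(L)=b+2+D'$.
\item If $L$ is odd and $D\ne0$, then $\delta(L)=-D$ and $D'=0$, so $p'\le b+2$.
\item If $L$ is odd, $p$ is even, and $D=0$, then $p\le b-1$ and $D'=0$, so $p'\le p+3\le b+2$.
\end{itemize}

Second, if $p\le5+D$ before an application of Lemma~\ref{link}, then $p'\le3+D$ after it. This is clear when $p\ge4$. When $p\in\{1,3\}$ we have $D=0$ and $p'=3$. When $p\in\{0,2\}$ we have $p'=2\le3+D$.

It follows by induction along the chain that
\[
p\le5+D\ \text{ after a piece of type } t,\qquad p\le3+D\ \text{ after a piece of type } 1-t.
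\]
Indeed, if the smallest piece has type $t$, then we start with $p=D=0$ and apply~\eqref{addline} to its two lines, with $b=1$ and then $b=3$. If the smallest piece has type $1-t$, then $p\le2$ and $D=0$. Every later piece contributes either one line or one application of Lemma~\ref{link}.

Write $D_t(v)$ for the final value of $D$. The family $\mathcal B$ has at most $8+D_0(v)+D_1(v)$ ends at $v$. If $v\in W$, then $v$ lies on no path of type $1$ and $D_1(v)=0$, so we may replace $8$ by $5$. Reversing the whole orientation changes the sign of every $D_t(v)$. We may therefore choose the orientation so that $\sum_{v,t}D_t(v)\le0$. Then $2|\mathcal B|\le8r-3|W|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ has an edge. Let $M$ be a maximal matching, and let $W$ be the set of vertices that it misses. Then $W$ is independent and $n=2|M|+|W|$. Let $X$ consist of $W$ and one endpoint of each edge of $M$, and let $Y=V(G)\setminus X$.

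\medskip
\noindent\underline{The Blue Paths.} Apply Lemma~\ref{blue} to $G[X]$ with the independent set $W$, and to $G[Y]$ with the empty set. Call the resulting paths \emph{blue}; there are at most $4n-\frac32|W|$ of them. Let $K$ be the union of the two sets of links. Combine the two vertex orders so that $X<Y$.

\medskip
\noindent\underline{The Green Paths.} Let $F$ consist of all edges between $X$ and $Y$, including those of $M$. Give $F$ its standard lines, with $X$ and $Y$ in the roles of $A$ and $B$ and with the other two sets empty. By Lemma~\ref{orient}, we can orient $F$ so that the line at each $x\in X$ is balanced and the line at each $y\in Y$ is balanced when read backwards. By reversing the orientation if necessary, we may assume that at least half of the edges of $F$ point from $X$ to $Y$.

At each $x\in X$, choose transitions by Lemma~\ref{line}(i). At each $y\in Y$, apply the same lemma with both the line and the orientation reversed. The pairs obtained are transitions of the original line, and they miss at most one edge entering $y$. By Lemma~\ref{forward}, the transitions decompose $F$ into directed paths, which we call \emph{green}. At most one green path starts at each $x\in X$, and at most one ends at each $y\in Y$.

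Let $s$ green paths start in $X$, and let $t$ green paths end in $Y$. At least as many edges enter $Y$ as leave it, so at most $t$ green paths start in $Y$. Hence there are at most $s+t$ green paths.

\medskip
\noindent\underline{The Red Paths.} Let $G'=G-(K\cup M)$. Every edge of $G'$ lies on exactly one blue or green path. Forbid each pair of edges of $G'$ that are consecutive on a blue or green path. The forbidden pairs at each vertex are disjoint, so Lemma~\ref{nested} decomposes $G'$ into paths, which we call \emph{red}. We claim that
\begin{equation}\label{once}
\text{a red path shares at most one edge with any blue or green path.}
\end{equation}
Two common edges that share a vertex would form a forbidden pair. Two common edges that do not share a vertex would be nested and outside $K$, contrary to Lemma~\ref{blue}(iii) or Lemma~\ref{forward}. This proves~\eqref{once}.

By Lemma~\ref{nested}(iii), we can add one-vertex red paths as placeholders, each labeled ascending or descending, so that every vertex starts exactly two red paths of each kind. There are now exactly $4n$ red paths.

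\medskip
\noindent\underline{Joining Paths.} For $x\in X$, let $R_x$ and $R'_x$ be the descending red paths starting at $x$. Their vertices are at most $x$, so they lie in $G[X]$. For $y\in Y$, let $R_y$ and $R'_y$ be the ascending red paths starting at $y$. Their vertices are at least $y$, so they lie in $G[Y]$. We make the following joins.
\begin{itemize}
\item If a green path starts at $x\in X$, attach $R_x$ to it at $x$. If it ends at $y\in Y$, attach $R_y$ to it at $y$.
\item For each $xy\in M$ with $x\in X$, replace $R'_x$ and $R'_y$ by the single path $R'_x\cup\{xy\}\cup R'_y$. Call it a \emph{matching path}.
\end{itemize}
By Lemma~\ref{forward}, a green path visits its vertices of $X$ in increasing order, and likewise its vertices of $Y$. So it meets an attached $R_x$ only in $x$ and an attached $R_y$ only in $y$. Hence every extended green path is a path.

Let $\mathcal P$ consist of the blue paths, the extended green paths, the matching paths, and the red paths that were not used in a join and have at least one edge. Extending the green paths uses up $s+t$ red paths, and there are at most $s+t$ green paths. Each matching path replaces two red paths. Therefore
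\[
|\mathcal P|\le\Big(4n-\frac32|W|\Big)+\big(4n-|M|\big)=\frac{15n}{2}-|W|\le7.5n.
\]

\medskip
\noindent\underline{Checking the Cover.} An edge of $K$ lies on two blue paths. Any other edge inside $X$ or $Y$ lies on one blue path and on the member of $\mathcal P$ that contains its red path. An edge of $M$ lies on one extended green path and one matching path. Any other edge of $F$ lies on one extended green path and one red path, and that red path was not used in a join. So every edge lies on exactly two members of $\mathcal P$.

Now let $P$ and $Q$ be distinct members of $\mathcal P$. If both are blue, then they share at most one edge by Lemma~\ref{blue}(ii). Suppose that only $P$ is blue, say with $P\subseteq G[X]$. All edges of $Q$ inside $X$ belong to a single red path, so~\eqref{once} applies.

Finally, suppose that neither is blue and that they share an edge. Their common edges lie in $F$, so one of them, say $P$, is an extended green path, and $Q$ is a matching path or a red path. A matching path has only one edge in $F$. If $Q$ is red, then~\eqref{once} applies, because the edges of $P$ in $F$ form a single green path. Thus $\mathcal P$ is a separating double cover.

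The matching $M$ and the subgraphs $H$ in Lemma~\ref{split} need only be maximal, so they can be found greedily. The recursion has depth less than $n$, and the pieces of each depth are disjoint. Every other step scans lines or applies Lemma~\ref{orient}. Hence the construction takes polynomial time.
\end{proof}

\subsection*{Statement on AI Use}

This manuscript, including its proofs, was produced by an AI model. It has not been independently refereed.

\end{document}
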